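\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cob}{\mathrm{Cob}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}

\title{Uncomputable Topological Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two-dimensional field theories, invertible field theories and state sums are each specified by a finite amount of data. We show that the Atiyah--Segal axioms impose no such finiteness. In every dimension $d\geq 3$ we give a sequence of closed oriented manifolds, simply connected when $d\geq 6$, on which a topological field theory can take any prescribed sequence of values. The theories are defined on the whole oriented bordism category and have finite dimensional state spaces. They are valued in vector spaces over any field of positive characteristic, or in super vector spaces in characteristic zero. More generally, on manifolds with sufficiently generic mod $p$ cup product, every function of that product is a partition function. We give two applications: (1) over $\F_2$ there is a continuum of field theories, and their partition functions realize every Turing degree; (2) there are complex super field theories which cannot be defined over any finitely generated field.
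\end{abstract}

\tableofcontents

\section{Introduction}

A topological field theory comes with a recipe for evaluating it on a closed manifold. One cuts the manifold along hypersurfaces, replaces each piece by a matrix, and multiplies. This recipe is the reason field theories are regarded as computable invariants, a point of view with which Schommer-Pries opens \cite{SP}.

The recipe has a hidden input. From dimension three on there are infinitely many connected hypersurfaces and infinitely many pieces, and one has to know the matrices for all of them. For the familiar theories this causes no difficulty:
\begin{itemize}
\item A two-dimensional theory is a commutative Frobenius algebra \cite{Kock}.
\item An invertible theory is a cohomology class of a cover of a Madsen--Tillmann spectrum \cite{SP}. In the oriented case this spectrum has finitely generated homotopy groups.
\item Turaev--Viro and Reshetikhin--Turaev theories are given by finite tables of structure constants. Bridges and Samperton have determined their computational complexity \cite{BS}.
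\item According to the cobordism hypothesis, a fully local theory is determined by what it assigns to a point \cite{Lurie}.
\end{itemize}
One might expect that the gluing law always reduces the infinitely many matrices to a finite list. The purpose of this paper is to show that it does not.

We use the axioms of Atiyah and Segal \cite{Atiyah} without modification. The objects of $\Cob_d$ are closed oriented smooth $(d-1)$-manifolds, and its morphisms are diffeomorphism classes of oriented bordisms. For a field $k$ of positive characteristic, let $\cC_k$ be the category of finite dimensional $k$-vector spaces. In characteristic zero, let $\cC_k$ be the category of finite dimensional super vector spaces. A \emph{field theory over $k$} is a symmetric monoidal functor
\[
\cZ:\Cob_d\to\cC_k .
\]
Its restriction to closed $d$-manifolds is its \emph{partition function}.

\subsection{Split manifolds}

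The gluing law relates the value on a manifold to the values on other manifolds which share its pieces. It has little force on manifolds which can never be cut into two large pieces, and cup products can certify this property.

\begin{definition}\label{def:split}
Fix a prime $p$ and integers $j,c\geq 1$. For a compact manifold $X$ put
\[
H(X)=H^j(X;\F_p),\qquad K(X)=\ker\big(H(X)\otimes H(X)\xrightarrow{\ \cup\ } H^{2j}(X;\F_p)\big).
\]
Let $Q(X)$ be the isomorphism class of the pair $(H(X),K(X))$. We say that $X$ is \emph{$c$-split} if there are $2c$ linearly independent classes $a_1,\dots,a_c,b_1,\dots,b_c\in H(X)$ with $a_rb_s=0$ for all $r,s$. This condition depends only on $Q(X)$.
\end{definition}

\begin{example}
For $0<j<d$, the connected sum of two closed oriented $d$-manifolds, each with $\dim H\geq c$, is $c$-split. For $j=1$ a torus is not even $1$-split. In dimension $3j$ the pair $Q(X)$ is determined by the trilinear cup product form on $H(X)$. We will see in Lemma~\ref{lem:generic} that almost no trilinear form of large rank is $3$-split.
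\end{example}

\subsection{Results}

Our main theorem says that away from split manifolds a field theory may depend on the cup product in a completely arbitrary way.

\begin{theorem}\label{thm:main}
Fix $d\geq 2$, integers $j,c\geq 1$, primes $p$ and $\ell$, and a field $k$. Let $f$ be any $k$-valued function on isomorphism classes of pairs $(H,K)$, where $H$ is a finite dimensional $\F_p$-vector space and $K\subseteq H\otimes H$ is a subspace. Then there is a $d$-dimensional field theory $\cZ_f$ over $k$ such that, for every closed connected oriented $X$,
\[
\cZ_f(X)=\begin{cases} f(Q(X)) & \text{if $X$ is not $c$-split and } H^1(X;\F_\ell)=0,\\ 0&\text{otherwise.}\end{cases}
\]
For each closed $(d-1)$-manifold $Y$, the dimension of $\cZ_f(Y)$ has a bound which is independent of $f$.
\end{theorem}

From dimension three on there is a large supply of manifolds to which the first case applies.

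\begin{theorem}\label{thm:interp}
For every $d\geq 3$ there is a sequence $M_1,M_2,\dots$ of closed connected oriented $d$-manifolds with the following property. For every field $k$ and every sequence $x_1,x_2,\ldots\in k$ there is a field theory $\cZ$ over $k$ with
\[
\cZ(M_n)=x_n\quad\text{for all } n .
\]
Triangulations of the $M_n$ can be produced by an algorithm. If $d\geq 6$, the $M_n$ are simply connected.
\end{theorem}

In the following statements a manifold is presented to an algorithm by a triangulation.

\begin{corollary}\label{cor:turing}
Let $d\geq 3$ and let $k$ be a finite field or $\Q$. For every $A\subseteq\N$ there is a $d$-dimensional field theory over $k$ whose partition function is Turing equivalent to $A$. In particular there is a continuum of non-isomorphic theories, and there are theories whose partition function no algorithm computes. For $d\geq 6$ this remains true after restricting to simply connected manifolds.
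\end{corollary}

\begin{corollary}\label{cor:wild}
Let $d\geq 3$.
\begin{enumerate}
\item There is a field theory over $\C$ whose partition function takes infinitely many algebraically independent values.
\item Over any field, the partition functions, restricted to connected manifolds, contain an infinite dimensional vector space. It is realized by theories whose state spaces obey a common dimension bound.
\item For every $g:\N\to\N$ there is a field theory over $\Q$ and infinitely many closed manifolds $M$, each triangulated with some number $N$ of simplices, such that $|\cZ(M)|>g(N)$.
\end{enumerate}
\end{corollary}

Thus the analogues of Ocneanu rigidity and rank finiteness fail for these targets. There can be no classification of their field theories by finite algebraic data, of the kind available in dimension two or for invertible theories. The hypothesis $d\geq3$ is necessary, by the two-dimensional classification. The hypothesis $d\geq 6$ cannot be lowered to $d\geq 5$: see Proposition~\ref{prop:five}.

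Much recent work concerns which manifolds field theories can tell apart. Reutter \cite{Reutter} and Reutter--Schommer-Pries \cite{RSP} treat semisimple theories, Novey \cite{Novey} treats the class of ordinary theories, and Gripaios--Randal-Williams \cite{GRW} show that no theory detects the Milnor sphere. Our question is a different one, namely how freely the values can be chosen. The proof draws on several earlier ideas.
\begin{itemize}
\item The vector spaces of Section~\ref{sec:universal} come from the universal construction of Blanchet--Habegger--Masbaum--Vogel \cite{BHMV}. Finiteness of the rank of a gluing matrix is also the basic condition in the work of Freedman--Lov\'asz--Schrijver on graph parameters \cite{FLS}.
\item Invariants which vanish in the presence of a non-separating hypersurface were studied by Kerler under the name of half-projective theories \cite{Kerler}. We turn such invariants into honest field theories by tensoring with a Frobenius algebra whose handle element is zero. A vanishing supertrace plays a related role in the work of Pandharipande--Zvonkine \cite{PZ}.
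\item The model for Theorem~\ref{thm:main} is Courcelle's observation that every set of square grids is a recognizable set of graphs, because a large grid has no small balanced cut \cite{Courcelle}. A grid can be recognized from its pieces directly. For manifolds we need an invariant that can be recovered from the pieces and that also prevents balanced cuts. The cup product does both.
\end{itemize}

We should say plainly where the results stop. We prove nothing about theories valued in ungraded vector spaces of characteristic zero, and in particular nothing about unitary theories. We do not decide whether a partition function can be uncomputable on simply connected $4$-manifolds. Our partition functions depend only on cohomology, so they leave open the larger question of whether some field theory detects the recently announced exotic $4$-spheres \cite{OpenAI}.

\subsection{Overview}

In Section~\ref{sec:rank} we give a sufficient condition for an invariant of connected manifolds to be a partition function. In Section~\ref{sec:cup} we verify this condition for the invariant in Theorem~\ref{thm:main}. Section~\ref{sec:apps} constructs manifolds which are not split and proves Theorem~\ref{thm:interp} and its corollaries. Appendix~\ref{app:five} treats simply connected $5$-manifolds.

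\section{Field theories from invariants of finite rank}\label{sec:rank}

In this section $d\geq2$, all manifolds are compact and oriented, and $\Phi$ is a $k$-valued invariant of closed connected $d$-manifolds under orientation preserving diffeomorphism.

\subsection{The universal construction}\label{sec:universal}

Let $Y$ be a closed connected $(d-1)$-manifold. A \emph{filling} of $Y$ is a connected $d$-manifold $X$ with an identification $\partial X\cong Y$. Write $F(Y)$ for the set of fillings up to diffeomorphism relative to the boundary. Gluing gives a bilinear form
\[
k[F(Y)]\times k[F(\overline Y)]\to k,\qquad (X_1,X_2)\mapsto \Phi(X_1\cup_Y X_2).
\]

\begin{definition}
The invariant $\Phi$ has \emph{finite rank} if this form has finite rank for every closed connected $Y$.
\end{definition}

Assume that $\Phi$ has finite rank. Let $V(Y)$ be the quotient of $k[F(Y)]$ by the left kernel of the form. The spaces $V(Y)$ and $V(\overline Y)$ are finite dimensional and dual to each other.

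Let $W$ be a connected $d$-manifold with boundary components $Y_1,\dots,Y_m$, where $m\geq 0$. Consider the multilinear function
\[
(X_1,\dots,X_m)\longmapsto \Phi(W\cup X_1\cup\dots\cup X_m),\qquad X_i\in F(\overline{Y_i}).
\]
If all arguments but the $i$th are fixed, this is the pairing of $X_i$ with a filling of $Y_i$. The function therefore descends to the spaces $V(\overline{Y_i})$, and defines a tensor
\[
\Phi_W\in V(Y_1)\otimes\dots\otimes V(Y_m).
\]

\begin{lemma}\label{lem:tree}
Let $W$ and $W'$ be disjoint connected $d$-manifolds. Suppose that $Y$ is a component of $\partial W$ and that $\overline Y$ is a component of $\partial W'$. Then $\Phi_{W\cup_Y W'}$ is the contraction of $\Phi_W\otimes\Phi_{W'}$ along the pairing of $V(Y)$ with $V(\overline Y)$.
\end{lemma}

\begin{proof}
It is enough to compare the two tensors after pairing them with fillings of all the remaining boundary components. By definition, pairing $\Phi_W$ with a filling gives the tensor of the manifold obtained by gluing that filling to $W$. So we may assume that $\partial W=Y$ and $\partial W'=\overline Y$. Then $\Phi_W$ and $\Phi_{W'}$ are the classes of $W$ and $W'$, and the claim is the definition of the pairing.
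\end{proof}

There is no corresponding statement for gluing two boundary components of the same connected manifold. This is what prevents $V$ from being a field theory.

\subsection{Frobenius algebras with vanishing handle}

A commutative Frobenius algebra $(R,\epsilon)$ in $\cC_k$ determines a two-dimensional field theory $A_R$ with $A_R(S^1)=R$ and $A_R(S^2)=\epsilon(1)$. This holds in any symmetric monoidal category \cite{Kock}.

\begin{lemma}\label{lem:R}
There is a commutative Frobenius algebra $R$ in $\cC_k$ such that $A_R(S^2)=1$ and $A_R$ vanishes on every connected bordism of positive genus.
\end{lemma}

\begin{proof}
If $k$ has characteristic $q>0$, take $R=k[t]/(t^q)$. Put $\epsilon(1)=\epsilon(t^{q-1})=1$, and let $\epsilon$ vanish on the other powers of $t$. If $k$ has characteristic zero, take the exterior algebra on two odd generators $\theta_1,\theta_2$, with the even counit given by $\epsilon(1)=\epsilon(\theta_1\theta_2)=1$. In both cases $R$ is local and $\epsilon$ is non-zero on its one-dimensional socle, so $(R,\epsilon)$ is Frobenius.

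Let $h\in R$ be the value of a torus with one boundary circle. For $r\in R$, the number $\epsilon(hr)$ is the (super)trace of multiplication by $r$. This trace vanishes when $r$ is nilpotent. For $r=1$ it is $q=0$ in the first case and $2-2=0$ in the second. Hence $h=0$. A connected bordism of positive genus contains a torus with one boundary circle, so its value is zero.
\end{proof}

\subsection{A realization theorem}

\begin{proposition}\label{prop:realize}
Suppose that $\Phi$ has finite rank and that $\Phi(X)=0$ whenever $H^1(X;\Z)\neq0$. Then there is a field theory $\cZ$ over $k$ with $\cZ(X)=\Phi(X)$ for all closed connected $X$, and with $\cZ(Y)=V(Y)\otimes R$ for all closed connected $Y$.
\end{proposition}

\begin{proof}
For an arbitrary object $Y$ of $\Cob_d$, let $V(Y)$ be the tensor product of the spaces assigned to its components, regarded as purely even. Let $A(Y)$ be the tensor power of $R$ indexed by $\pi_0Y$.

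Let $W$ be a connected bordism from $Y$ to $Y'$. By duality the tensor $\Phi_W$ is a linear map $V(W):V(Y)\to V(Y')$. Let $A(W):A(Y)\to A(Y')$ be the value of $A_R$ on the connected surface of genus zero whose incoming and outgoing circles are indexed by $\pi_0Y$ and $\pi_0Y'$. Extend $V$ and $A$ to disconnected bordisms by tensor products, and set
\[
\cZ=V\otimes A .
\]
Cylinders go to identity maps. The construction commutes with disjoint unions and with relabelling of components, so it respects the symmetric monoidal structure. For closed connected $X$ it gives $\Phi(X)\epsilon(1)=\Phi(X)$.

It remains to check composition. Let $W:Y\to Y'$ and $W':Y'\to Y''$ be bordisms. By monoidality we may assume that $W'\circ W$ is connected. Let $\Gamma$ be the graph with a vertex for each component of $W$ or $W'$, and an edge for each component of $Y'$. It is connected, and $A(W')A(W)$ is the value of $A_R$ on a connected surface of genus $b_1(\Gamma)$.

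Suppose that $\Gamma$ is a tree. Then $A(W')A(W)=A(W'\circ W)$. We may contract the edges of $\Gamma$ one at a time, and each contraction joins two different connected manifolds. So Lemma~\ref{lem:tree} gives $V(W')V(W)=V(W'\circ W)$.

Suppose that $\Gamma$ is not a tree. Then $A(W')A(W)=0$ by Lemma~\ref{lem:R}, and so $\cZ(W')\cZ(W)=0$. Some component of $Y'$ does not separate $W'\circ W$. It remains non-separating in any closed manifold $X$ obtained by filling the boundary components of $W'\circ W$. Each such $X$ has $H^1(X;\Z)\neq 0$, and therefore $\Phi(X)=0$. Hence $V(W'\circ W)=0$, and $\cZ(W'\circ W)=0$ as well.
\end{proof}

\section{Cup products and gluing}\label{sec:cup}

Fix $j,c,p,\ell$ as in Theorem~\ref{thm:main}, and a closed connected $(d-1)$-manifold $Y$. Choose a smooth triangulation of $Y$ and an order on its vertices. For each filling $X$ of $Y$ or $\overline Y$, choose an extension of the triangulation and of the order to $X$. A union $X_1\cup_YX_2$ then inherits the structure of a $\Delta$-complex. We write $C^*$ for simplicial cochains with coefficients in $\F_p$, equipped with the Alexander--Whitney product, and $Z^*$ for cocycles. The groups $C^*(Y)$ are finite.

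\subsection{The type of a filling}

For a filling $X$ define
\[
E(X)=Z^j(X)\big/\,\delta C^{j-1}(X,Y).
\]
This vector space carries three pieces of structure.
\begin{enumerate}
\item Restriction of cocycles gives a map $\rho:E(X)\to Z^j(Y)$.
\item There is a map $\iota:C^{j-1}(Y)\to E(X)$ sending $u$ to the class of $\delta\tilde u$, where $\tilde u$ is any extension of $u$ to $X$. Its cokernel is $H(X)$.
\item There is a subspace
\[
T(X)\subseteq \big(E(X)\otimes E(X)\big)\oplus C^{2j-1}(Y).
\]
A pair $(\kappa,w)$ belongs to $T(X)$ if, for a lift $\tilde\kappa\in Z^j(X)\otimes Z^j(X)$ of $\kappa$, there is $\tilde w\in C^{2j-1}(X)$ with $\tilde w|_Y=w$ and $\delta\tilde w=\cup(\tilde\kappa)$.
\end{enumerate}
The last condition does not depend on the lift. Indeed, two lifts differ by a sum of terms $\delta u\otimes a$ and $a\otimes\delta u$, where $a$ is a cocycle and $u|_Y=0$. The cup products of these terms are $\delta(u\cup a)$ and $\pm\delta(a\cup u)$, and both primitives vanish on $Y$.

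We also record some information modulo $\ell$. If $H^1(X;\F_\ell)\to H^1(Y;\F_\ell)$ is injective, let $\Lambda(X)$ be its image. Otherwise let $\Lambda(X)$ be a formal symbol $*$.

\begin{definition}
The \emph{type} of $X$ consists of $\Lambda(X)$ together with the isomorphism class of $(E(X),\rho,\iota,T(X))$. Here an isomorphism is a linear isomorphism between the spaces $E$ which respects $\rho$, $\iota$ and $T$, and which leaves the cochains of $Y$ fixed. We call $X$ \emph{small} if
\[
\dim\ker\big(H(X)\to H(Y)\big)<c .
\]
\end{definition}

Smallness depends only on the type, since the map $H(X)\to H(Y)$ is induced by $\rho$ on the cokernel of $\iota$.

\begin{lemma}\label{lem:finite}
Small fillings of $Y$ and $\overline Y$ have only finitely many types.
\end{lemma}

\begin{proof}
If $X$ is small then $\dim E(X)< c+\dim H(Y)+\dim C^{j-1}(Y)$. An $\F_p$-vector space of bounded dimension carries only finitely many structures $(\rho,\iota,T)$. There are only finitely many possibilities for $\Lambda(X)$.
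\end{proof}

\subsection{Gluing two fillings}

Let $X_1\in F(Y)$, $X_2\in F(\overline Y)$, and $X=X_1\cup_YX_2$.

\begin{lemma}\label{lem:glue}
The types of $X_1$ and $X_2$ determine $Q(X)$, and they determine whether $H^1(X;\F_\ell)=0$.
\end{lemma}

\begin{proof}
A cochain on $X$ is a pair of cochains on $X_1$ and $X_2$ which agree on $Y$. Hence $Z^j(X)$ surjects onto the fibre product
\[
E=E(X_1)\times_{Z^j(Y)}E(X_2),
\]
with kernel $\delta C^{j-1}(X,Y)$. The image of $\delta C^{j-1}(X)$ in $E$ is the image of the map $(\iota_1,\iota_2):C^{j-1}(Y)\to E$. Therefore
\[
H(X)=E\big/(\iota_1,\iota_2)C^{j-1}(Y).
\]

Let $\kappa\in E\otimes E$, and let $\kappa_i$ be its image in $E(X_i)\otimes E(X_i)$. Lift $\kappa$ to $\tilde\kappa\in Z^j(X)\otimes Z^j(X)$. The image of $\kappa$ in $H(X)\otimes H(X)$ lies in $K(X)$ exactly when $\cup(\tilde\kappa)$ is a coboundary. That happens exactly when it has primitives on $X_1$ and on $X_2$ which agree on $Y$. Equivalently, there is $w\in C^{2j-1}(Y)$ with $(\kappa_1,w)\in T(X_1)$ and $(\kappa_2,w)\in T(X_2)$. So $K(X)$ is also determined by the types.

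Since $Y$ is connected, the Mayer--Vietoris sequence with $\F_\ell$ coefficients gives an exact sequence
\[
0\to H^1(X)\to H^1(X_1)\oplus H^1(X_2)\to H^1(Y).
\]
Thus $H^1(X;\F_\ell)=0$ if and only if neither $\Lambda(X_i)$ is $*$ and $\Lambda(X_1)\cap\Lambda(X_2)=0$.
\end{proof}

\begin{lemma}\label{lem:small}
If $X$ is not $c$-split, then $X_1$ or $X_2$ is small.
\end{lemma}

\begin{proof}
Suppose that neither is small. Choose $c$ independent classes in the kernel of $H(X_1)\to H(Y)$. They lift to $H^j(X_1,Y;\F_p)\cong H^j(X,X_2;\F_p)$. This gives classes $a_1,\dots,a_c\in H(X)$ which are independent on $X_1$ and vanish on $X_2$. In the same way we obtain $b_1,\dots,b_c$ which are independent on $X_2$ and vanish on $X_1$. Restricting to the two sides shows that all $2c$ classes are independent. Each product $a_rb_s$ comes from $H^{2j}(X,X_1\cup X_2;\F_p)=0$. So $X$ is $c$-split.
\end{proof}

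\subsection{The proof of Theorem~\ref{thm:main}}

Let $\Phi$ be the invariant given by the formula in the theorem. If $H^1(X;\Z)\neq0$ then $H^1(X;\F_\ell)\neq 0$, and so $\Phi(X)=0$.

Fix a closed connected $Y$, and let $s(Y)$ be the number of types of small fillings of $Y$ and $\overline Y$. It is finite by Lemma~\ref{lem:finite}, and it does not depend on $f$. Consider the matrix with entries $\Phi(X_1\cup_YX_2)$. By Lemma~\ref{lem:glue}, two rows of the same type are equal, and so are two columns of the same type.

The rows indexed by small fillings therefore span a space of dimension at most $s(Y)$. By Lemma~\ref{lem:small}, every other row is supported on the columns indexed by small fillings. Such a row is constant on the columns of each type, so these rows also span a space of dimension at most $s(Y)$. Hence the matrix has rank at most $2s(Y)$.

Proposition~\ref{prop:realize} now provides $\cZ_f$. For connected $Y$ we have
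\[
\dim\cZ_f(Y)\leq 2s(Y)\dim R,
\]
and the bound for disconnected $Y$ follows by taking products. \qed

\section{Examples and applications}\label{sec:apps}

From now on $p=5$, $\ell=2$ and $c=3$. We will use $j=1$ in dimensions $3\leq d\leq5$, and $j=2$ in dimensions $d\geq 6$.

\subsection{Generic trilinear forms}

Call a trilinear form $\mu$ on $\F_5^n$ \emph{split} if there are six independent vectors $a_1,a_2,a_3,b_1,b_2,b_3$ with $\mu(a_r,b_s,-)=0$ for all $r,s$. By Poincar\'e duality, a closed connected oriented $3j$-manifold is $3$-split if and only if its cup product form on $H^j(-;\F_5)$ is split. This form is alternating for $j=1$ and symmetric for $j=2$.

\begin{lemma}\label{lem:generic}
Among the alternating trilinear forms on $\F_5^n$, and likewise among the symmetric ones, the proportion of split forms is at most $5^{54-3n}$. In particular there are forms of both kinds which are not split for every $n\geq 19$.
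\end{lemma}

\begin{proof}
There is nothing to prove for $n<6$. Fix six independent vectors $a_r,b_s$, and extend them to a basis by $e_1,\dots,e_{n-6}$. For a uniformly random form, the $9(n-6)$ values $\mu(a_r,b_s,e_t)$ are independent and uniform, since they belong to different three-element subsets of the basis. They all vanish with probability $5^{-9(n-6)}$. There are at most $5^{6n}$ choices of the six vectors.
\end{proof}

\subsection{Manifolds which are not split}

The next lemma is a mod $5$ variant of Sullivan's realization theorem for triple cup products \cite{Sullivan}. We include a proof.

\begin{lemma}\label{lem:three}
Every alternating trilinear form $\mu$ on $\F_5^n$ is the cup product form on $H^1(M;\F_5)$ of a closed connected oriented $3$-manifold with $H_1(M;\Z)\cong(\Z/5)^n$.
\end{lemma}

\begin{proof}
For $r<s<t$, let $\mu_{rst}\in\{0,\dots,4\}$ represent the value of $\mu$ on the corresponding standard basis vectors. Let $N$ be the connected sum of $n$ copies of $S^1\times S^2$ and, for each $r<s<t$, of $\mu_{rst}$ copies of the $3$-torus.

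Define a surjection $\phi:H_1(N;\Z)\to\Z^n$ as follows. The generator of the $r$th copy of $S^1\times S^2$ goes to $e_r$. An oriented basis of each torus labelled $rst$ goes to $e_r,e_s,e_t$. The coordinates of $\phi$ give classes $x_1,\dots,x_n\in H^1(N;\F_5)$ with
\[
\langle x_rx_sx_t,[N]\rangle=\mu_{rst}.
\]

Choose a basis $\gamma_1,\dots,\gamma_m$ of the free group $H_1(N;\Z)$ with $\phi(\gamma_i)=e_i$ for $i\leq n$ and $\phi(\gamma_i)=0$ for $i>n$. Represent it by a link, with exterior $N_0$, meridians $\alpha_i$ and longitudes $\lambda_i$. The map $H_2(N)\to H_2(N,N_0)\cong\Z^m$ records intersection numbers with the $\gamma_i$, and it is onto by Poincar\'e duality. Hence $H_1(N_0)\cong H_1(N)$. Under this isomorphism $\alpha_i$ corresponds to $0$ and $\lambda_i$ to $\gamma_i$.

Let $M$ be the Dehn filling of $N_0$ along $\alpha_i+5\lambda_i$ for $i\leq n$, and along $\alpha_i+\lambda_i$ for $i>n$. Then $H_1(M;\Z)\cong(\Z/5)^n$. The classes $x_r$ extend to the space $P=N\cup_{N_0}M$, and their restrictions to $M$ form a basis of $H^1(M;\F_5)$.

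In $H_3(P)$ the difference $[M]-[N]$ is a sum of fundamental classes of lens spaces $L_i$, each the union of an old and a new solid torus. The group $H^1(L_i;\F_5)$ has dimension at most one, and classes of degree one square to zero. So $x_rx_sx_t$ vanishes on every $L_i$, and it takes the same value on $[M]$ as on $[N]$.
\end{proof}

\begin{lemma}\label{lem:six}
Every symmetric trilinear form on $\F_5^n$ is the cup product form on $H^2(M;\F_5)$ of a closed simply connected $6$-manifold.
\end{lemma}

\begin{proof}
We use Wall's realization theorem \cite{Wall6}. Let $\nu$ be a symmetric trilinear form on $\Z^n$, and let $p_1:\Z^n\to\Z$ be a homomorphism, such that
\[
\nu(x,x,y)\equiv\nu(x,y,y) \pmod 2,\qquad p_1(x)\equiv4\nu(x,x,x)\pmod{24}.
\]
Then there is a closed simply connected spin $6$-manifold with torsion free homology, with $H^2\cong\Z^n$, and with cup product form $\nu$. Take $p_1=0$, and let $\nu$ be six times a symmetric integral lift of the given form. Since $6\equiv1 \pmod 5$, this $\nu$ reduces to the given form.
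\end{proof}

We raise the dimension by spinning. Let $M$ be a closed connected oriented $3j$-manifold, where $j=1$, or where $j=2$ and $M$ is simply connected. Let $M_0$ be the complement of an open disk in $M$. For $d>3j$ put
\[
\sigma_dM=\partial\big(M_0\times D^{d-3j+1}\big),
\]
with corners smoothed. For $d=3j$ put $\sigma_dM=M$.

\begin{lemma}\label{lem:spin}
We have $Q(\sigma_dM)=Q(M)$ and $H^1(\sigma_dM;\F_2)\cong H^1(M;\F_2)$. If $M$ is simply connected, so is $\sigma_dM$.
\end{lemma}

\begin{proof}
Let $d>3j$, put $N=M_0\times D^{d-3j+1}$, and use field coefficients. The restriction $H^*(N)\to H^*(\partial N)$ is injective, because $\partial N$ contains a copy of $M_0$ onto which $N$ deformation retracts. The homology of $M_0$ vanishes above degree $2j$. For $i\leq j$ we have $d-i>2j$, and so
\[
H^{i+1}(N,\partial N)\cong H_{d-i}(M_0)=0 .
\]
Hence the restriction is an isomorphism in degrees at most $j$. Also $H^*(M)\to H^*(M_0)$ is an isomorphism in degrees at most $2j$. This proves the first two claims. The last follows from van Kampen's theorem applied to
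\[
\partial N=\big(M_0\times S^{d-3j}\big)\cup \big(S^{3j-1}\times D^{d-3j+1}\big). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interp}]
By Lemmas~\ref{lem:generic}, \ref{lem:three} and \ref{lem:six}, for each $n\geq1$ there is a closed connected oriented $3j$-manifold $M'_n$ which is not $3$-split and which satisfies
\[
\dim H(M_n')=n+18,\qquad H^1(M'_n;\F_2)=0 .
\]
It can be taken simply connected when $j=2$. Put $M_n=\sigma_dM'_n$. By Lemma~\ref{lem:spin} it has the same properties.

Given a sequence $(x_n)$, define $f(H,K)=x_n$ when $\dim H=n+18$ with $n\geq 1$, and $f(H,K)=0$ when $\dim H\leq18$. The theory $\cZ_f$ of Theorem~\ref{thm:main} then satisfies $\cZ_f(M_n)=x_n$.

It remains to choose the $M'_n$ by an algorithm. Closed connected oriented combinatorial $3j$-manifolds can be recursively enumerated, since bistellar moves certify that a link is a PL sphere. The same holds for the simply connected ones, since Tietze moves certify that a group is trivial. PL manifolds of dimension at most six are smoothable, and the cohomological conditions above are decidable from a triangulation. So we may take $M_n'$ to be the first manifold on the list which satisfies them. A triangulation of $\sigma_dM'_n$ can be written down from one of $M'_n$.
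\end{proof}

\subsection{Application: Partition functions of every Turing degree}

\begin{proof}[Proof of Corollary~\ref{cor:turing}]
Let $\N=\{1,2,\dots\}$. Apply the preceding proof to the sequence with $x_n=1$ for $n\in A$ and $x_n=0$ otherwise. Given a triangulated closed manifold, linear algebra over $\F_5$ and $\F_2$ computes $Q$ and $H^1(-;\F_2)$ for each of its components. A finite search decides whether a component is $3$-split. So the partition function is computable from $A$.

Conversely, $n\in A$ if and only if $\cZ(M_n)=1$, and the $M_n$ are produced by an algorithm. So $A$ is computable from the partition function. For $d\geq6$ this uses only its values on simply connected manifolds. Different sets $A$ give different partition functions, and hence non-isomorphic theories.
\end{proof}

The value of a state sum with finitely many weights in $k$ is computable. So when $A$ is not computable, the theory just constructed is not given by any such state sum.

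\subsection{Application: The failure of rigidity}

\begin{proof}[Proof of Corollary~\ref{cor:wild}]
For (1), apply Theorem~\ref{thm:interp} to an algebraically independent sequence in $\C$.

For (2), observe that $\cZ_f(X)$ is linear in $f$ when $X$ is connected. The resulting linear space of functions surjects onto $k^{\N}$ by evaluation on the $M_n$. The dimension bound is part of Theorem~\ref{thm:main}.

For (3), take $x_n=g(N_n)+1$, where $N_n$ is the number of simplices in the triangulation of $M_n$.
\end{proof}

The functions $f$ used so far depend only on $\dim H$. If instead we take $k$ infinite and $f$ injective with non-zero values, we obtain a \emph{single} field theory whose value determines $Q(X)$ for every closed connected $X$ which is not $3$-split and has $H^1(X;\F_2)=0$. By Lemma~\ref{lem:generic}, this covers almost all of the cup product forms in Lemmas~\ref{lem:three} and \ref{lem:six}.

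\appendix
\section{Simply connected $5$-manifolds}\label{app:five}

Uncomputability requires manifolds which cannot be assembled effectively from finitely many pieces. In dimension five there are no simply connected examples.

\begin{proposition}\label{prop:five}
Let $k$ be a finite field or $\Q$, and let $\cZ$ be a $5$-dimensional field theory over $k$. There is an algorithm which computes $\cZ(X)$ for closed simply connected $X$.
\end{proposition}

\begin{proof}
We use the following results of Barden \cite{Barden}. The oriented diffeomorphism type of a closed simply connected $5$-manifold $X$ is determined by the pair $(H_2(X;\Z),w_2)$. Every such $X$ is a connected sum of manifolds which either belong to a fixed finite list or have the form $P\cup_\varphi\overline P$. Here $P$ is the boundary connected sum of two copies of the trivial $D^3$-bundle over $S^2$, or of two copies of the non-trivial one.

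Any such union $P\cup_\varphi\overline P$ is simply connected. By Mayer--Vietoris, its pair $(H_2,w_2)$ can be computed from the isometry of $H_2(\partial P;\Z)$ induced by $\varphi$. The isometry group of this lattice is finitely generated, and by Wall \cite{Wall4} each of its elements is induced by a diffeomorphism. So for each of the two manifolds $P$ we may fix finitely many diffeomorphisms of $\partial P$, and restrict $\varphi$ to words in these and their inverses.

It follows that the manifolds $X$ are composites of finitely many bordisms. These are the punctured manifolds from the finite list, the manifolds $\overline P$, the punctured manifolds $P$, the cylinders on the chosen diffeomorphisms and their inverses, the disk, and the sphere with three holes. Store the matrices which $\cZ$ assigns to them.

Given a triangulation of $X$, compute $(H_2,w_2)$, using the Wu formula for $w_2$. Enumerate connected sums of the above form until one with an isomorphic pair is found, and multiply the corresponding matrices.
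\end{proof}

\end{document}
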